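\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\calF}{\mathcal{F}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Growth, explosion, and Gaussian fitness waves\\ in tumor progression with random fitness values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A growing tumor keeps acquiring driver mutations, and their effects on fitness vary. The existing theory of branching processes with random fitness increments describes the cells that carry a fixed number of mutations. Here we analyze the whole population, with no limit on that number. For an arbitrary distribution of increments, we give an integral test that is necessary and sufficient for the population to become infinite in finite time. When it stays finite, the same integral gives the time needed to reach a given size. For bounded and light-tailed increments, the evolution is asymptotically deterministic apart from one random time shift $S$. There is an explicit function $L$ such that, almost surely on survival, the logarithm of the tumor size is $L(t-S)$ up to an error $L(t)^{1/3+o(1)}$, and the distribution of fitness within the tumor is asymptotically normal with mean $L'(t-S)$ and variance $L''(t-S)$. For exponential increments with rate $\gamma$, the logarithm of the tumor size is asymptotic to a random multiple of $e^{t/\gamma}$.
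\end{abstract}

\section{Introduction}

Growth and evolution reinforce each other in a tumor. A driver mutation makes a clone expand faster, and a clone that expands faster finds its next driver sooner. Two basic questions are how fast the tumor grows as a result and how much variation in fitness it contains. The answers should depend on the distribution of the fitness effects of mutations, and one would like to know how.

Durrett et al.~(2010) introduced a branching process for this purpose, in which each mutation adds an independent random amount to the birth rate. They studied $Z_k(t)$, the number of cells with exactly $k$ mutations, for fixed $k$. For bounded increments they proved that $Z_k(t)$ grows exponentially with a polynomial correction. For a family of unbounded increments they proved that $\log Z_1(t)$ grows like a power of $t$, and conjectured the power for $k \ge 2$. Related work on waiting times, heterogeneity and the frequency spectrum also fixes the number of drivers (Durrett and Moseley, 2010; Durrett et al., 2011; Nicholson et al., 2023; Ahmed et al., 2026). These results do not determine the size of the tumor, $Z(t)=\sum_k Z_k(t)$, because the values of $k$ that dominate the sum increase with $t$. The mean does not determine it either, as we will see.

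The closest results on total population size come from branching processes in a breeding potential. Bocharov and Harris (2014) considered particles that perform simple symmetric random walks and split at rate $\beta|x|^p$. They showed that there is explosion if and only if $p>1$, and that for $p=1$ the position $R_t$ of the rightmost particle satisfies $\log R_t \sim \sqrt{2\beta t}$. For Brownian particles, Harris and Harris (2009) found the first order behavior of the rightmost particle, and Berestycki et al.~(2010, 2015) found that of $\log\log Z(t)$ or $\log Z(t)$. Park et al.~(2023, 2025) obtained growth rates in a different model, where the fitness of a mutant is drawn independently of that of its parent.

As for variation in fitness, a long-standing prediction is that the fitness distribution of a rapidly adapting population is a Gaussian traveling wave (Tsimring et al., 1996; Desai and Fisher, 2007; Fisher, 2013; for cancer, Beerenwinkel et al., 2007). Schweinsberg (2017) proved Gaussian-like tails for a Moran model, in a regime where one type dominates at a typical time. Roberts and Schweinsberg (2021) proved a Gaussian limit for a sequence of branching Brownian motions with weakening selection and suitably chosen initial configurations.

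In this paper we treat the whole population in the model of Durrett et al.~(2010). The parameters are fixed, the process may start from one cell, and the results hold almost surely. The \emph{fitness} of a cell is its birth rate minus its death rate. A cell of fitness $x$
\begin{itemize}
\item gives birth to a cell of fitness $x$ at rate $b_0+x$,
\item dies at rate $b_0\ge 0$,
\item gives birth at rate $u>0$ to a mutant of fitness $x+h$, where $h$ is drawn from a probability distribution $\nu$ on $(0,\infty)$.
\end{itemize}
At time 0 there are $V_0\ge1$ cells of fitness $\lambda_0>0$. Thus all of the mutation rates $u_k$ of Durrett et al.~(2010) are equal to $u$, and we do not replace the type-0 cells by a deterministic approximation. Let $\Omega_\infty$ be the event that the population does not die out. Let $X_i(t)$, $1 \le i\le Z(t)$, be the fitnesses of the cells alive at time $t$, and put
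$$
R(t)=\max_i X_i(t), \qquad T_x=\inf\{t: R(t)\ge x\}, \qquad \sigma_N=\inf\{t : Z(t)\ge N\}.
$$
We say that the process \emph{explodes} if $Z$ reaches infinity in finite time.

\subsection{General distributions}

Our first result makes no assumption on $\nu$. Let $H(h)=-\log\nu[h,\infty)\in[0,\infty]$, and for $x,y\ge1$ define
\begin{equation}\label{Idef}
J(y)=\inf_{0<h\le y}\frac{\log y+H(h)}{h}, \qquad I(x)=\int_1^x J(y)\,\frac{dy}{y}.
\end{equation}

\begin{theorem}\label{thgen}
Let $\nu$ be any probability distribution on $(0,\infty)$.
\begin{itemize}
\item[(i)] If $I(\infty)<\infty$, then the process explodes almost surely on $\Omega_\infty$.
\item[(ii)] If $I(\infty)=\infty$, then explosion has probability 0, and almost surely on $\Omega_\infty$,
$$
T_x\sim I(x), \qquad \sigma_N\sim I(\log N), \qquad I(\log Z(t))\sim t .
$$
\end{itemize}
\end{theorem}

To see where \eqref{Idef} comes from, note that a clone of fitness $y$ has to reach a size of order $ye^{H(h)}$ before it produces an increment of at least $h$. This takes time about $(\log y+H(h))/y$, so $J(y)/y$ is the time per unit of fitness gained when $h$ is chosen in the best way. The theorem says that no other way of gaining fitness is faster to first order, however irregular $\nu$ may be.

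If $H(h)/h$ is finite and eventually nonincreasing, then the infimum in \eqref{Idef} is attained at $h=y$ for large $y$, and the process explodes if and only if
$$
\int_1^\infty \frac{-\log \nu[h,\infty)}{h^2}\,dh<\infty .
$$
For example, the tail $\exp(-h/(\log h)^p)$ gives explosion exactly when $p>1$. In general the criterion is not a moment condition. The tails just mentioned have all moments finite, while in Section \ref{gensec} we give a distribution with infinite mean for which there is no explosion.

Carrying out the minimization in \eqref{Idef} for the distributions considered by Durrett et al.~(2010) gives the following picture.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
increments & whole tumor\\
\hline
bounded, with upper endpoint $b$ & $\log\log Z(t)\sim\sqrt{2bt}$\\
$H(h)\sim\gamma h^\alpha$, $\alpha>1$ & $\log\log Z(t)\sim (c_\alpha t^\alpha/\gamma)^{1/(2\alpha-1)}$\\
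$H(h)\sim\gamma h$ & $\log\log Z(t)\sim t/\gamma$\\
$H(h)\sim\gamma h^\alpha$, $0<\alpha<1$ & explosion\\
\hline
\end{tabular}
\end{center}
Here $c_\alpha=(2\alpha-1)^\alpha(\alpha-1)^{\alpha-1}\alpha^{-2\alpha}$.

\subsection{Bounded and light-tailed distributions}

We can say much more when
\begin{equation}\label{light}
\int \exp(h^{1+a})\,\nu(dh)<\infty \quad\text{for some } a>0 .
\end{equation}
This covers the first two rows of the table, and requires neither a density nor a regular tail. Let
$$
\kappa(\theta)=u\int e^{\theta h}\,\nu(dh), \qquad K(\theta)=\int_0^\theta\kappa(q)\,dq .
$$
The function $\theta\kappa'(\theta)-\kappa(\theta)$ increases from $-u$ to $\infty$ on $[0,\infty)$. Let $\theta(x)$ be its inverse, and put
\begin{equation}\label{vdef}
v(x)=\kappa'(\theta(x)), \qquad \tau(x)=\int_{-u}^x\frac{dy}{v(y)}=\int_0^{\theta(x)}\frac{q\,\kappa''(q)}{\kappa'(q)}\,dq .
\end{equation}
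Let $\varphi$ be the inverse of $\tau$, so that $\varphi'=v(\varphi)$. Finally, define $L$ on $[0,\infty)$ by
\begin{equation}\label{Ldef}
L(t)=x\,\theta(x)+K(\theta(x)) \quad\text{when}\quad t=\tau(x)+\theta(x).
\end{equation}
Differentiating with respect to $x$ shows that, for the same $t$ and $x$,
\begin{equation}\label{Lder}
L'(t)=x+\kappa(\theta(x))=\theta(x)v(x), \qquad L''(t)=v(x).
\end{equation}

\begin{theorem}\label{thsize}
Suppose \eqref{light} holds. There are a constant $C$ and a finite random variable $S$ such that almost surely on $\Omega_\infty$, for all large $t$,
$$
|R(t)-\varphi(t-S)|+|\log Z(t)-L(t-S)|\le L(t)^{1/3}(\log L(t))^C .
$$
In particular, $R(t)\sim\varphi(t)$ and $\log Z(t)\sim L(t)$.
\end{theorem}

The shift $S$ is not degenerate, since it contains the waiting time for the first event as an independent summand. The same shift determines the composition of the tumor.

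\begin{theorem}\label{thwave}
Suppose \eqref{light} holds. Almost surely on $\Omega_\infty$, for every real $z$,
$$
\frac{1}{Z(t)}\sum_{i=1}^{Z(t)}\exp\left(z\,\frac{X_i(t)-L'(t-S)}{\sqrt{L''(t-S)}}\right)\to e^{z^2/2}\qquad\text{as } t\to\infty .
$$
Hence the empirical distribution of fitness, centered at $L'(t-S)$ and scaled by $\sqrt{L''(t-S)}$, converges to the standard normal distribution, and so do all of its moments.
\end{theorem}

The variance of this wave is equal to its speed, as Fisher's fundamental theorem would suggest. For bounded distributions the formulas become very simple. The hypothesis in (i) below is condition $(\ast)$ of Durrett et al.~(2010).

\begin{corollary}\label{corbnd}
The following hold almost surely on $\Omega_\infty$.
\begin{itemize}
\item[(i)] If $\nu$ has a bounded density $g$ on $[0,b]$ that is continuous and positive at $b$, then
$$
\log Z(t)\sim u\,g(b)\sqrt{2bt}\;e^{\sqrt{2bt}} .
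$$
\item[(ii)] If every increment is equal to $b$, then $\log Z(t)\sim 2ut\,e^{\sqrt{2bt}-1}$. The distribution $(Z_k(t)/Z(t))_{k\ge0}$ of the number of mutations is asymptotically normal, with mean $\sim u\sqrt{2t/b}\;e^{\sqrt{2bt}-1}$ and variance $\sim (u/b)\,e^{\sqrt{2bt}-1}$.
\end{itemize}
\end{corollary}

For comparison, $EZ(t)=V_0\exp(\lambda_0t+K(t))$. In case (i) this gives $\log EZ(t)\sim ug(b)e^{bt}/(bt)$, which is far larger than $\log Z(t)$.

The form of $L$ has a short heuristic explanation. For $x>0$ we have $v(x)=\min_{\theta>0}(x+\kappa(\theta))/\theta$. This is the speed of a branching random walk whose growth rate is frozen at $x$ (Biggins, 1976), so the leading edge should follow $\varphi$. A cell of fitness $x$ has on average $\exp(xs+K(s))$ descendants after time $s$. This mean is attained when $s<\theta(x)$, while for larger $s$ it comes from lineages that outrun the edge. So the tumor at time $\tau(x)+\theta(x)$ should descend from cells that were at the edge at time $\tau(x)$, which gives \eqref{Ldef}. The analogue of the equation for $\varphi$ appears as a heuristic in Bocharov and Harris (2014), and the picture of lineages that follow the edge and then leave it is due to Berestycki et al.~(2015).

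The difficulty lies in the precision that is needed. When the fitness is near $x$ the wave has width about $x^{1/2}$, so first order estimates say nothing about its shape. We control the edge up to powers of $\log x$ over time intervals of length $x^{-1/3}$. The main step is Lemma \ref{front}, which shows that the edge regulates itself. An excess of cells close behind the fittest cell pushes the edge forward, while an excess farther back loses its influence on the edge.

\subsection{Exponential tails}

The exponential distribution is the usual choice in the genetics of adaptation. It does not satisfy \eqref{light}, and in this case the early randomness remains visible in the leading term. The next result includes the gamma distributions and all tails of the form $h^\beta e^{-\gamma h}$.

\begin{theorem}\label{thexp}
Suppose $H(h)=\gamma h+O(\log h)$ as $h\to\infty$, where $\gamma>0$. Almost surely on $\Omega_\infty$, $T_x-\gamma\log x$ converges to a finite limit $S$, and
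$$
e^{-t/\gamma}\log Z(t)\to\gamma e^{-1-S/\gamma}.
$$
\end{theorem}

Section \ref{prelimsec} collects some basic tools. We prove Theorem \ref{thgen} in Section \ref{gensec}, Theorems \ref{thsize}--\ref{thwave} and Corollary \ref{corbnd} in Sections \ref{Rsec}--\ref{Zsec}, and Theorem \ref{thexp} in Section \ref{expsec}. Section \ref{discsec} discusses the results and their limitations.

\section{Preliminaries}\label{prelimsec}

We construct the process on its family tree, in which each birth splits a line of descent into two lines that then evolve independently. A cell counts as one of its own descendants. For a cell $i$ alive at time $t$, we write $X_i(s)$, $s\le t$, for the fitness along its ancestral line. The natural filtration is $\calF_t$, and $c$, $C$ are positive constants that need not be the same at each appearance.

Let $\xi$ be a compound Poisson process with L\'evy measure $u\nu$. The mean semigroup of the branching process has generator $f\mapsto xf(x)+u\int f(x+h)\,\nu(dh)$. Starting from one cell of fitness $x$, the many-to-one formula (see Hardy and Harris, 2009) therefore reads
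\begin{equation}\label{m21}
E_x\sum_i F(X_i(s),s\le t)=E_x\left[F(\xi_s,s\le t)\exp\int_0^t(\xi_s+u)\,ds\right]
\end{equation}
for nonnegative path functionals $F$.

Fitness never decreases along a line, so the births of cells of fitness less than $x$ are dominated by a Yule process with rate $x+b_0+u$. It follows that $T_\infty=\lim_xT_x$ is the time at which the number of events becomes infinite. Given the past, each event is a birth with probability at least $(b_0+\lambda_0)/(2b_0+\lambda_0)>1/2$. Hence $Z(t)\to\infty$ as $t\uparrow T_\infty$ on $\Omega_\infty$, and explosion is the event $\{T_\infty<\infty\}$. By the gambler's ruin estimate, the probability that $Z$ reaches $N$ and later falls below $N/2$ is at most $e^{-cN}$. So when there is no explosion, almost surely on $\Omega_\infty$,
\begin{equation}\label{mono}
Z(t')\ge Z(t)/2 \quad\text{for all large $t$ and all } t'\ge t.
\end{equation}

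The \emph{clone} of a cell consists of its descendants that have no further mutations. A \emph{founder} is an initial cell or a newborn mutant, and a founder is \emph{successful} if its clone lives forever. At fitness $x$ this has probability $x/(x+b_0)\ge q_0$, where $q_0=\lambda_0/(\lambda_0+b_0)$. Given success, the lines of the clone that never end form a Yule process with rate $x$. This is the standard decomposition of a supercritical branching process (Athreya and Ney, 1972). A Yule process has a geometric distribution at each time, so for a cell of fitness at least $x$,
\begin{equation}\label{clone}
P\left(\text{its clone has fewer than $e^{xs}/x$ cells after time $s$}\right)\le (b_0+1)/x .
\end{equation}

\begin{lemma}\label{wait}
Consider a successful founder of fitness at least $y\ge1$. Let $w$ be the time until its clone first produces a successful mutant with increment at least $h$, where $H(h)<\infty$. Then, with $C_0=\log(1+1/(uq_0))$,
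$$
P\left(w>\frac{\log y+H(h)+C_0+z}{y}\right)\le e^{-z}, \qquad z\ge0 .
$$
\end{lemma}

\begin{proof}
Each cell of the clone produces such mutants at rate at least $\rho=uq_0e^{-H(h)}$. Hence $P(w>t)\le f(t)=E\exp(-\rho\int_0^tN_s\,ds)$, where $N$ is a Yule process with rate $y$. The backward equation $f'=-\rho f+y(f^2-f)$ gives
$$
f(t)=\frac{y+\rho}{y+\rho e^{(y+\rho)t}}\le(1+y/\rho)e^{-yt}\le \exp(\log y+H(h)+C_0-yt). \qedhere
$$
\end{proof}

Given $w$ and the fitness of the new mutant, its family is distributed as that of a successful founder, so Lemma \ref{wait} can be applied repeatedly. On $\Omega_\infty$ there is almost surely a successful founder to start from. To see this, reveal the clones one at a time. Each one is successful with conditional probability at least $q_0$, and an unsuccessful one produces only finitely many mutants. Therefore, on $\Omega_\infty$ there are successful founders of arbitrarily large fitness, and $R(t)\to\infty$ if there is no explosion.

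The next lemma is a first moment bound with a barrier.

\begin{lemma}\label{barrier}
Let $x_0\ge\lambda_0$. Suppose $f$ and $\mu$ are nondecreasing on $[x_0,\infty)$ and
\begin{equation}\label{barcond}
u\int e^{\mu(x)(f(x+h)-f(x))}\,\nu(dh)\le\mu(x)-x \qquad\text{for } x\ge x_0 .
\end{equation}
Then $\inf_{x\ge x_0}(T_x-f(x))>-\infty$ almost surely.
\end{lemma}

\begin{proof}
Extend $f$ and $\mu$ to be constant on $[\lambda_0,x_0]$. Then \eqref{barcond} holds for all $x\ge\lambda_0$. Fix $A>0$. To a founder born at time $t$ with fitness $x$, assign the lag $d=t-f(x)+f(x_0)+A$ and the weight $\min(1,e^{-\mu(x)d})$.

At age $s$ its clone has mean size $e^{xs}$. A mutant produced at that age with increment $h$ has lag $d'=d+s-(f(x+h)-f(x))$. Since $\mu$ is nondecreasing, its weight is at most $e^{-\mu(x)d'}$, whatever the sign of $d'$. The expected total weight of the mutants produced by the clone is therefore at most
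$$
e^{-\mu(x)d}\int_0^\infty ue^{(x-\mu(x))s}\,ds\int e^{\mu(x)(f(x+h)-f(x))}\,\nu(dh)\le e^{-\mu(x)d}.
$$
When $d>0$, this is the weight of the founder.

Stop each line at its first founder with $d\le0$, which has weight 1. By induction on the number of mutations, the expected number of stopped founders is at most $V_0e^{-\mu(x_0)A}$. If there are none, then $T_x\ge f(x)-f(x_0)-A$ for all $x$. Now let $A\to\infty$.
\end{proof}

\section{General distributions}\label{gensec}

We begin with two properties of $I$ that hold for every $\nu$.

\begin{lemma}\label{Ilem}
The functions $J(x)/\log x$ and $I(x)/(\log x)^2$ are finite, positive and nonincreasing on $(1,\infty)$. For $x\ge1$ and $h>0$,
\begin{equation}\label{Iinc}
x\,(I(x+h)-I(x))\le\log x+H(h)+2 .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{Idef}, $(\log y)/y\le J(y)\le C(1+\log y)$, and $J(y)/\log y$ is nonincreasing. Hence $I(x)\ge J(x)(\log x)/2$, which says that $I(x)/(\log x)^2$ has a nonpositive derivative.

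Since $H$ is nondecreasing, $J(y)\le(\log x+H(h)+\log(y/x))/(h\wedge y)$. So \eqref{Iinc} follows from the two bounds
$$
\int_x^{x+h}\frac{dy}{y(h\wedge y)}\le\frac1x, \qquad \int_x^{x+h}\frac{\log(y/x)}{y(h\wedge y)}\,dy\le\frac2x .
$$
The first is clear when $h\le x$, and when $h>x$ the integral equals $1/x-1/h+h^{-1}\log(1+x/h)$. For the second, use $1/(h\wedge y)\le1/h+1/y$, together with $y^{-1}\log(y/x)\le1/x$ and $\int_x^\infty y^{-2}\log(y/x)\,dy=1/x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}]
Fix $\ep\in(0,1/2)$.

\emph{Lower bound on $T_x$.} Take $f=(1-\ep)I$ and $\mu(x)=(1+\ep)x$ in Lemma \ref{barrier}. Since $\nu\{h:H(h)\ge z\}\le e^{-z}$, we have $\int e^{(1-\ep^2)H}\,d\nu\le\ep^{-2}$. By \eqref{Iinc}, the left side of \eqref{barcond} is at most $ue^2\ep^{-2}x^{1-\ep^2}$, which is less than $\ep x$ for large $x$. Thus, almost surely,
\begin{equation}\label{Tlow}
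T_x\ge(1-\ep)I(x)-O(1).
\end{equation}

\emph{Upper bound on $T_x$.} Let $y_n=(1+\ep)^n$ and $z_n=\ep^2y_n$. To go from $y_n$ to $y_{n+1}$ we use increments that are nearly optimal for the smaller fitness $z_n$, which keeps the overshoot small. For large $n$ choose $h_n\le z_n$ with
$$
(\log z_n+H(h_n))/h_n\le(1+\ep)J(z_n),
$$
and let $k_n=\lceil\ep y_n/h_n\rceil\le(1+\ep)\ep y_n/h_n$. Stage $n$ starts from a successful founder of fitness at least $y_n$ and applies Lemma \ref{wait} $k_n$ times in a row with $h=h_n$. It ends with a successful founder of fitness at least $y_{n+1}$. Its duration is stochastically smaller than
$$
y_n^{-1}\sum_{j=1}^{k_n}(\log y_n+H(h_n)+C_0+e_j),
$$
where the $e_j$ are independent exponentials with mean 1. Markov's inequality applied to $\exp(\sum_j e_j/2)$ gives $P(\sum_je_j>\ep k_n\log y_n)\le(2y_n^{-\ep/2})^{k_n}$, which is summable. So almost surely, for large $n$, the duration of stage $n$ is at most
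$$
(1+2\ep)\,k_n\,\frac{\log z_n+H(h_n)}{y_n}\le(1+2\ep)(1+\ep)^2\,\ep J(z_n).
$$
On the other hand, Lemma \ref{Ilem} gives
$$
I(z_n)-I(z_{n-1})\ge\log(1+\ep)\,J(z_n)\,\frac{\log z_{n-1}}{\log z_n}.
$$
Summing over the stages, we find that almost surely on $\Omega_\infty$,
\begin{equation}\label{Tup}
T_x\le(1+C\ep)I(x)+O(1),
\end{equation}
where $C$ does not depend on $\ep$. Together, \eqref{Tlow} and \eqref{Tup} prove the explosion criterion, and show that $T_x\sim I(x)$ when $I(\infty)=\infty$.

\emph{The population size.} Suppose $I(\infty)=\infty$, and work on $\Omega_\infty$. Apply \eqref{clone} with $s=2$ to the cells born at the times $T_{2^n}$. The Borel--Cantelli lemma gives $\sigma_N\le T_{2\log N}+2$ for large $N$.

For the other direction, the expected number of cells of fitness less than $x$ born by time $(\log x)^3$ is at most $V_0\exp((x+b_0+u)(\log x)^3)$. So the actual number is at most $\exp(2x(\log x)^3)$ for all large integers $x$. Since $T_x\sim I(x)=O((\log x)^2)$, this also bounds $Z(t)$ for $t<T_x$. Taking $x=\lceil(\log N)^{1-\ep}\rceil$ gives $\sigma_N\ge T_x$ for large $N$.

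By Lemma \ref{Ilem}, $I(2x)\sim I(x)$ and $I(x^{1-\ep})\ge(1-\ep)^2I(x)$. Hence $\sigma_N\sim I(\log N)$. The last assertion follows because $\sigma_{Z(t)}\le t<\sigma_{2Z(t)+1}$ for large $t$, by \eqref{mono}.
\end{proof}

Here is the example promised in the introduction. Let $h_0=1$ and $h_{n+1}=\exp(e^{h_n})$, and let $\nu$ be concentrated on these points with $\nu[h_n,\infty)=h_n^{-1/2}$. Its mean is infinite. If $h_n<h\le y\le e^{h_n/2}$, then $H(h)\ge y^2/2$, so $H(h)/h \ge \log y$. It follows that $J(y)\ge(\log y)/h_n$ for all $y\le e^{h_n/2}$. Hence $I(e^{h_n/2})\ge h_n/8\to\infty$, and there is no explosion.

\section{Light-tailed distributions, ${\bf R}$}\label{Rsec}

In this section and the next we assume \eqref{light}. Then $H(h)\ge h-C$, so $J(y)\ge1$ for large $y$, and there is no explosion.

We use $x$ for the current scale of fitness and put $\ell=\log x$. The notation $A\lesssim B$ means that $A\le\ell^CB$ for large $x$, with a nonrandom $C$. We write $A\approx B$ if $A\lesssim B\lesssim A$, and $\tO(B)$ for a quantity whose absolute value is $\lesssim B$. Let
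$$
\Phi_s(x)=\varphi(\tau(x)+s)
$$
be the flow of the equation $y'=v(y)$.

\begin{lemma}\label{det}
As $x\to\infty$, the following hold.
\begin{itemize}
\item[(i)] $\theta(x)\to\infty$, $\theta(x)=O(\ell)$, $v(x)\sim x/\theta(x)$, $\kappa(\theta(x))=o(x)$, and $\log\kappa(2\theta(x))\lesssim1$.
\item[(ii)] For $0\le j\le3$, $\kappa^{(j)}(\theta)\sim\kappa^{(j)}(\theta(x))\approx x$, uniformly for $|\theta-\theta(x)|\le x^{-1/10}$.
\item[(iii)] $\theta'(x)\approx1/x$, $v'(x)=1/\theta(x)$, and $\Phi_{\theta(x)+2}(x)\le3x$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\theta h\le h^{1+a}+\theta^{1+1/a}$ and $\kappa^{(j)}(\theta)\le j!\,\kappa(\theta+1)$. So $\log\kappa^{(j)}(\theta)\le C\theta^{1+1/a}$ for $\theta\ge1$. Each $\log\kappa^{(j)}$ is convex and strictly increasing, so its derivative satisfies
$$
c\le\kappa^{(j+1)}(\theta)/\kappa^{(j)}(\theta)\le C\theta^{1+1/a}, \qquad\theta\ge1 .
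$$
The lower bound gives $\kappa(\theta)=o(\theta\kappa'(\theta))$ and $\kappa'(\theta)\ge ce^{c\theta}$, and (i) follows. The two bounds together give (ii). Next, $\theta'(x)=1/(\theta(x)\kappa''(\theta(x)))$, which gives the first two claims in (iii). Finally, $v(y)\le(1+o(1))y/\theta(x)$ for $y\ge x$, so $\Phi_{\theta(x)+2}(x)\le(e+o(1))x$.
\end{proof}

If $t=\tau(x)+\theta(x)$, then the lemma gives $x\le\varphi(t)\le3x$ and $L(t)\sim x\theta(x)\approx x$. It also shows that $\varphi'/\varphi\to0$ and $L'/L\to0$. So a fixed shift of time changes $\varphi$ and $L$ by factors that tend to 1.

\subsection*{Lower bounds}

The next lemma is a second moment estimate in which only powers of $\ell$ are lost in the exponent.

\begin{lemma}\label{onecell}
For each $k\geq 0$ there is a $k'$ such that the following holds for large $x$. Suppose
$$
\tfrac12x^{-1/3}\le r\le2x^{-1/3}, \qquad 0\le y\le x^{1/3}\ell^k, \qquad 0\le z\le x^{1/3}\ell^{-3},
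$$
and start from one cell of fitness $x-y$. With probability at least $\exp(-\theta(x)y-\ell^{k'})$, there are at time $r$ at least $\exp(\theta(x)(z-y)-\ell^{k'})$ cells, and hence at least one, that satisfy
$$
X_i(r)\ge\Phi_r(x)-z-\ell^{k'} \quad\text{and}\quad X_i(s)\ge\Phi_s(x)-x^{1/3}\ell^{k'}\ \text{ for } s\le r .
$$
\end{lemma}

\begin{proof}
Write $\theta=\theta(x)$ and $v=v(x)$, and let $\psi(s)=x+\theta v(e^{s/\theta}-1)$. Since $x+\kappa(\theta)=\theta v$, we have $\theta\psi'=\psi+\kappa(\theta)$. The functions $\psi(s)$ and $\Phi_s(x)$ agree at $s=0$ together with their first two derivatives, and their third derivatives are $\tO(x)$. So $\psi(s)-\Phi_s(x)=\tO(1)$ on $[0,r]$, and we may work with $\psi$.

Under $Q^\theta$, let $\xi$ have L\'evy measure $ue^{\theta h}\nu(dh)$. Let $D_s=\psi(s)-\xi_s$ be its depth below $\psi$. The density of $Q^\theta$ on $[0,r]$ is $\exp(\theta(\xi_r-\xi_0)-r(\kappa(\theta)-u))$, so \eqref{m21} becomes
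\begin{equation}\label{tilt}
E\sum_iF(X_i)=Q^\theta\left[F(\xi)\exp\left(\theta(D_r-D_0)-\int_0^rD_s\,ds\right)\right].
\end{equation}
The same formula holds on any subinterval $[s,r]$.

\emph{Step 1: following a line.} Suppose $0\le\theta'-\theta\lesssim x^{-1/3}$ and $s\in[r/3,r]$. In this step, put $v'=\kappa'(\theta')$ and $\chi=\xi-\xi_0$. For $d>1$ consider the event
$$
A(\theta',s)=\{\chi_q\le v'q\text{ for all } q\le s,\ \ \chi_s\ge v's-d\}.
$$
The ballot theorem for processes with stationary independent increments and nondecreasing step paths (Tak\'acs, 1967) states that
$$
Q^{\theta'}(\chi_q\le v'q\text{ for all }q\le s\mid\chi_s)=(1-\chi_s/(v's))^+ .
$$
Under $Q^{\theta'}$, $\chi_s$ has mean $v's\approx x^{2/3}$ and standard deviation $\Sigma=(s\kappa''(\theta'))^{1/2}\approx x^{1/3}$. Apply the Berry--Esseen inequality to $n$ equal increments of $\chi$ and let $n\to\infty$. This shows that the distribution function of $\chi_s$ is within $\kappa'''(\theta')/(\kappa''(\theta')\Sigma)$ of the corresponding normal one. Take $d$ to be a fixed power of $\ell$ with $d\ge4+6\kappa'''(\theta')/\kappa''(\theta')$. Then
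$$
Q^{\theta'}(v's-d\le\chi_s\le v's-1)\ge\frac{d-1}{3\Sigma}-\frac{2\kappa'''(\theta')}{\kappa''(\theta')\Sigma}\ge\frac1\Sigma ,
$$
and so $Q^{\theta'}(A(\theta',s))\ge1/(\Sigma v's)\ge x^{-2}$. On $A(\theta',s)$, convexity of $\kappa$ gives
$$
\log\frac{dQ^\theta}{dQ^{\theta'}}=-(\theta'-\theta)\chi_s+s(\kappa(\theta')-\kappa(\theta))\ge-s(\theta'-\theta)(v'-v)=-\tO(1).
$$
Therefore $Q^\theta(A(\theta',s))\ge\exp(-\tO(1))$.

\emph{Step 2: the first moment.} Let $f(s)=\psi(s)-x-vs$. This function is convex, with $f(r)\sim vr^2/(2\theta)$ and $f'(r)\sim vr/\theta$. In particular, $z\le f(r)\lesssim x^{1/3}$ and $3f(r)/r\ge f'(r)$.

Consider the broken line that starts at $x-y$, has slope $v$ on $[0,2r/3]$, and has slope $v+m$ on $[2r/3,r]$, where $m=3(y+f(r)-z)/r$. It ends at $\psi(r)-z$, and it lies below $\psi$. Indeed, its first piece lies below the tangent to $\psi$ at 0. When $z=0$ its second piece lies below the tangent at $r$, and increasing $z$ lowers that piece.

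Since $0\le m\lesssim x^{2/3}$, there is a $\theta'$ as in Step 1 with $\kappa'(\theta')=v+m$. Applying Step 1 to the increments of $\xi$ on the two intervals, we get
$$
Q^\theta(D_s\ge0\text{ for } s\le r,\ \ z\le D_r\le z+2d)\ge\exp(-\tO(1)).
$$
The jumps of $\xi$ are positive and $e^{-q}\le1-q+q^2/2$ for $q\ge0$, so the exponential martingale inequality gives
$$
Q^\theta\Big(\sup_{s\le r}(vs-\chi_s)\ge w\Big)\le\exp\left(-\frac{w^2}{2r\kappa''(\theta)}\right).
$$
Hence, if $C_1$ is large enough, we can add the requirement $\sup_{s\le r}D_s\le x^{1/3}\ell^{C_1}$ and lose at most half of the probability. Call a path \emph{good} if it satisfies all of these conditions on $D$. A good path has $\int_0^rD_s\,ds\lesssim1$. By \eqref{tilt}, the expected number of cells with good paths is at least $\exp(\theta(z-y)-\tO(1))$.

Let $n_i$ be the number of splits on the line of cell $i$, and let $U$ be the number of cells with good paths and $n_i\le x^2$. The mean of $\sum_i2^{n_i}$, taken over lines of fitness at most $2x$, grows at exponential rate at most $3(2x+b_0+u)$. So the expected number of cells with good paths and $n_i>x^2$ is at most $e^x2^{-x^2}$. This is negligible, and
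$$
EU\ge\exp(\theta(z-y)-\tO(1)).
$$

\emph{Step 3: the second moment.} By \eqref{tilt} on $[s,r]$, a cell alive at time $s$ has on average at most $M=e^{\theta(z+2d)}$ descendants counted by $U$. (It has none if its depth is negative.) Group the ordered pairs of distinct cells counted by $U$ according to the split at which their lines separate. The two sides of a split are conditionally independent, and each cell counted by $U$ has at most $x^2$ splits on its line. Hence $E[U(U-1)]\le Mx^2\,EU$. The Paley--Zygmund inequality now gives
$$
P(U>EU/2)\ge\frac{EU}{4(1+Mx^2)}\ge\exp(-\theta y-\tO(1)). \qedhere
$$
\end{proof}

\begin{lemma}\label{boost}
Start from any finite population whose largest fitness is $x$, and let $r=x^{-1/3}$. The constants below do not depend on the population.
\begin{itemize}
\item[(i)] With probability at least $1-C/x$, the following holds. For both $z=0$ and $z=x^{1/3}\ell^{-3}$, there are at time $r$ at least $\exp(\theta(x)z-\tO(1))$ cells of fitness at least $\Phi_r(x)-z-\tO(1)$. Moreover, $R(s)\ge\Phi_s(x)-\tO(x^{1/3})$ for all $s\le r$.
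\item[(ii)] For each $k\geq 1$ there is a $k^*\ge k$ such that if
$$
\sum_{i:\ x-X_i(0)\le x^{1/3}\ell^k}e^{\theta(x)(X_i(0)-x)}\ge\exp(\ell^{k^*}),
$$
then $R(r)\ge\Phi_r(x)+\ell^k$ with probability at least $1-C/x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $k'$ from Lemma \ref{onecell} with $k=0$, and let $r'=(\ell^{k'}+2\ell)/x$. By \eqref{clone}, with probability at least $1-C/x$ the clone of the fittest cell has at least $x\exp(\ell^{k'})$ members at time $r'$. Apply Lemma \ref{onecell} to each of them, with $y=0$ and running time $r-r'$. For each of the two values of $z$, the probability that they all fail is at most $e^{-x}$. The delay $r'$ changes $\Phi$ by only $\tO(1)$.

(ii) Take $k'$ from Lemma \ref{onecell} with $k+1$ in place of $k$. Let $j=\max(k,k')+1$ and $\bar x=x+\ell^j$. Apply that lemma at $\bar x$ to each cell in the sum, with $y=\bar x-X_i(0)$ and $z=0$. Since $\theta(\bar x)-\theta(x)\lesssim1/x$, cell $i$ succeeds with probability
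$$
p_i\ge\exp\big(\theta(x)(X_i(0)-x)-\tO(1)\big).
$$
If $k^*$ is large enough, then $\sum_ip_i\ge x$, so some cell succeeds with probability at least $1-e^{-x}$. Since $v$ is increasing, $\Phi_r(\bar x)\ge\Phi_r(x)+\ell^j$. A success therefore gives $R(r)\ge\Phi_r(x)+\ell^k$.
\end{proof}

\subsection*{The motion of the edge}

We observe the process at the stopping times defined, as long as there are cells, by
$$
t_0=0, \qquad x_n=R(t_n), \qquad r_n=x_n^{-1/3}, \qquad t_{n+1}=t_n+r_n .
$$
Put
$$
\ell_n=\log x_n,\qquad \theta_n=\theta(x_n), \qquad s_n=t_n+\theta_n, \qquad \Delta_n=x_{n+1}-\Phi_{r_n}(x_n).
$$
From now on, $\lesssim$ and $\tO$ refer to $x_n$. The phrase ``for large $n$'' means almost surely on $\Omega_\infty$ for all sufficiently large $n$. Since there is no explosion, $t_n\to\infty$ and $x_n\to\infty$ on $\Omega_\infty$.

Let $A_n$ be the event in Lemma \ref{boost}(i) for the population at time $t_n$. If $x_n$ is large and $A_n$ occurs, then $\sqrt{x_{n+1}}\ge\sqrt{x_n}+1$. So, starting from the first $n$ with $x_n\ge x$, the probability that one of these events ever fails is at most $\sum_{j\ge0}C(\sqrt x+j)^{-2}$. This tends to 0 as $x\to\infty$. Hence $A_n$ occurs for large $n$, $x_n$ is eventually increasing, and $\sum_n1/x_n<\infty$. As a consequence,
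\begin{equation}\label{BC}
\text{if } P(E_n^c\mid\calF_{t_n})\le C/x_n \text{ for all $n$, then $E_n$ occurs for large $n$.}
\end{equation}
This needs no adaptedness of the $E_n$. Indeed, for each $M$, the expected number of $n$ for which $E_n$ fails and $\sum_{m\le n}1/x_m\le M$ is at most $CM$.

For upper bounds we use additive martingales with a time-dependent parameter, as do Harris and Harris (2009) and Bocharov and Harris (2014). In our model they take a simple form. By \eqref{m21},
$$
E_x\sum_ie^{\theta X_i(t)}=\exp\big((\theta+t)x+K(\theta+t)-K(\theta)\big)
$$
for every real $\theta$. So, for each $T$,
$$
W^T_t=\sum_i\exp\big((T-t)X_i(t)+K(T-t)\big), \qquad t\ge0,
$$
is a martingale. Note that $W_t^T$ is increasing in $T$. We have
\begin{equation}\label{Gdef}
\log W_{t_n}^{t_n+\theta}=\theta x_n+K(\theta)+G_n(\theta), \quad\text{where}\quad G_n(\theta)=\log\sum_ie^{\theta(X_i(t_n)-x_n)} .
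\end{equation}
The function $G_n$ is nonnegative, nonincreasing and convex. It measures how many cells there are behind the fittest one. By Lemma \ref{det},
\begin{equation}\label{lip}
0\le\frac{\partial}{\partial T}\log W_{t_n}^T\le x_n+\kappa(T-t_n)\le2x_n \qquad\text{when } |T-s_n|\le x_n^{-1/5}.
\end{equation}
Divide this range of $T$ into $\lfloor x_n^2\rfloor$ equal parts. For each division point $T$, Doob's inequality shows that $\sup_{t\ge t_n}W_t^T>x_n^3W_{t_n}^T$ has probability at most $x_n^{-3}$ given $\calF_{t_n}$. Using \eqref{BC}, \eqref{lip} and monotonicity in $T$, we conclude that for large $n$,
\begin{equation}\label{doob}
\sup_{t\ge t_n}W_t^T\le x_n^4\,W_{t_n}^T \qquad\text{for all $T$ with } |T-s_n|\le x_n^{-1/5}.
\end{equation}

To compare these martingales with the flow $\Phi$, let
$$
B(q,y)=y+\kappa(q)-q\,v(y)=\kappa(q)-\kappa(\theta(y))-(q-\theta(y))\kappa'(\theta(y)).
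$$
This is nonnegative, and it is decreasing in $q$ for $q\le\theta(y)$. By Lemma \ref{det}, $B(q,y)\approx y\,(q-\theta(y))^2$ when $|q-\theta(y)|\le y^{-1/10}$. Direct differentiation gives
\begin{equation}\label{breg}
\frac{d}{ds}\big[(\theta-s)\Phi_s(x)+K(\theta-s)\big]=-B(\theta-s,\Phi_s(x)).
\end{equation}
For $0 \le s\le r_n$ we have $0\le\theta(\Phi_s(x_n))-\theta_n\lesssim r_n$, and also $x_nr_n^3=1$. Combining \eqref{Gdef}, \eqref{doob} at time $t_{n+1}$, and \eqref{breg}, we find that for large $n$ and all $\theta$ with $|\theta-\theta_n|\le x_n^{-1/5}$,
\begin{equation}\label{key}
G_{n+1}(\theta-r_n)+(\theta-r_n)\Delta_n\le G_n(\theta)+\tO\left(1+\frac{(\theta-\theta_n)^2}{r_n^2}\right).
\end{equation}
In the same way, taking $T=s_n$ and keeping only the largest term of $W^T_{t_n+s}$,
\begin{equation}\label{inblock}
(\theta_n-s)\big(R(t_n+s)-\Phi_s(x_n)\big)\le G_n(\theta_n)+\tO(1), \qquad0\le s\le r_n .
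\end{equation}

\begin{lemma}\label{front}
For large $n$, we have $G_n(\theta_n)\lesssim1$, $|\Delta_n|\lesssim1$, and
$$
-\tO(x_n^{1/3})\le R(t_n+s)-\Phi_s(x_n)\le\tO(1) \qquad\text{for } 0\le s\le r_n .
$$
\end{lemma}

\begin{proof}
Let $\Gamma_n=G_n(\theta_n)$. Since $\theta_{n+1}\ge\theta_n$, we have $\Gamma_{n+1}\le G_{n+1}(\theta_n)$. Use \eqref{key} with $\theta=\theta_n+r_n$, and recall that $A_n$ occurs. This gives a constant $k\geq 1$ such that for large $n$,
\begin{equation}\label{rec}
\Gamma_{n+1}\le G_n(\theta_n+r_n)-\theta_n\Delta_n+\ell_n^k \qquad\text{and}\qquad\theta_n\Delta_n\ge-\ell_n^k .
\end{equation}
Let $N_n$ be the part of the sum $e^{\Gamma_n}$ that comes from cells with $x_n-X_i(t_n)\le x_n^{1/3}\ell_n^{k+1}$. Take $k^*$ from Lemma \ref{boost}(ii) with $k+1$ in place of $k$. There are two cases.

Suppose first that $N_n\ge\exp(\ell_n^{k^*})$. By Lemma \ref{boost}(ii) and \eqref{BC}, for large $n$ this implies $\Delta_n\ge\ell_n^{k+1}$. Since $G_n(\theta_n+r_n)\le\Gamma_n$, \eqref{rec} gives $\Gamma_{n+1}\le\Gamma_n-1$.

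Suppose instead that $N_n<\exp(\ell_n^{k^*})$. Raising the parameter from $\theta_n$ to $\theta_n+r_n$ multiplies each term outside $N_n$ by at most $\exp(-\ell_n^{k+1})$. So
$$
\exp G_n(\theta_n+r_n)\le\exp(\ell_n^{k^*})+\exp(\Gamma_n-\ell_n^{k+1}),
$$
and \eqref{rec} gives $\Gamma_{n+1}\le\max(\ell_n^{k^*},\Gamma_n-\ell_n^{k+1})+1+2\ell_n^k$.

In both cases, for large $n$,
$$
\Gamma_{n+1}\le\max(\Gamma_n-1,\ \ell_n^{k^*+1}).
$$
Since $\Gamma_n$ is finite and nonnegative and $\ell_n$ is eventually increasing, it follows that $\Gamma_n\le\ell_n^{k^*+1}$ for large $n$. The upper bounds on $R$ and $\Delta_n$ now come from \eqref{inblock}, and the lower bounds come from $A_n$.
\end{proof}

By Lemmas \ref{det} and \ref{front}, for large $n$,
\begin{equation}\label{steps}
x_{n+1}-x_n\approx x_n^{2/3}, \qquad 0\le\theta_{n+1}-\theta_n\lesssim r_n, \qquad r_n\le s_{n+1}-s_n\lesssim r_n .
\end{equation}
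Moreover, $\tau(x_{n+1})-\tau(x_n)-r_n=\tau(x_{n+1})-\tau(\Phi_{r_n}(x_n))=\tO(1/x_n)$. By the first relation in \eqref{steps}, the sum of the absolute values of these errors from $n$ onward is at most $\int_{x_n}^\infty y^{-5/3}(\log y)^C\,dy$. Therefore $S=\lim_n(t_n-\tau(x_n))$ exists and is finite, and
\begin{equation}\label{shift}
t_n-S=\tau(x_n)+\tO(x_n^{-2/3}).
\end{equation}
For $t\in[t_n,t_{n+1}]$, Lemma \ref{front} now gives
\begin{equation}\label{Rasym}
R(t)=\varphi(\tau(x_n)+t-t_n)+\tO(x_n^{1/3})=\varphi(t-S)+\tO(x_n^{1/3}).
\end{equation}
Since $x_n\sim\varphi(t)\approx L(t)$, this is the assertion about $R$ in Theorem \ref{thsize}.

\section{Light-tailed distributions, ${\bf Z}$}\label{Zsec}

To pass from the edge to the whole tumor we use the identity $W^t_t=Z(t)$. Let
$$
\ep_n=x_n^{-3/10},
$$
which is slightly larger than $r_n$. We will show that when $T$ is about $\ep_n$ less than $s_n$, no single cell contributes much to $W^T_{t_n}$, and the martingale hardly moves after time $t_n$. The first step is to bound $G_n$ just below $\theta_n$.

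\begin{lemma}\label{entropy}
For large $n$, uniformly for $\theta\in[\theta_n-2\ep_n,\theta_n-\ep_n]$,
$$
x_n^{1/30}\lesssim G_n(\theta)\lesssim x_n^{1/10} \qquad\text{and}\qquad |G_n'(\theta)|\lesssim x_n^{2/5}.
$$
\end{lemma}

\begin{proof}
Let $z=x_{n-1}^{1/3}\ell_{n-1}^{-3}$. Since $A_{n-1}$ occurs and $|\Delta_{n-1}|\lesssim1$, there are at time $t_n$ at least $\exp(\theta_{n-1}z-\tO(1))$ cells of fitness at least $x_n-z-\tO(1)$. By \eqref{steps},
$$
G_n(\theta_n-\ep_n)\ge(\theta_{n-1}-\theta_n+\ep_n)z-\tO(1)\gtrsim x_n^{1/30}.
$$

For the upper bound, let $T=s_n-3\ep_n$, and let $m$ be the last index with $s_m\le T$. Then $m\to\infty$ with $n$. By \eqref{steps}, $n-m\le3x_n^{1/30}+1$, and for $m\le j\le n$ we have $x_j\sim x_n$ and $|T-s_j|\le3\ep_n$. Applying \eqref{key} with $\theta=T-t_j$ and using $|\Delta_j|\lesssim1$, we get
$$
G_{j+1}(T-t_{j+1})\le G_j(T-t_j)+\tO(x_n^{1/15}), \qquad m\le j<n .
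$$
Also, $G_m(T-t_m)\le G_m(\theta_m)\lesssim1$. Summing gives $G_n(\theta_n-3\ep_n)\lesssim x_n^{1/10}$.

The stated bounds on $G_n$ follow by monotonicity. By convexity and nonnegativity, $|G_n'(\theta)|\le G_n(\theta_n-3\ep_n)/\ep_n$ for $\theta\ge\theta_n-2\ep_n$.
\end{proof}

\begin{lemma}\label{lln}
For large $n$, uniformly for $T\in[s_n-2\ep_n,s_n-\ep_n]$ and $t\in[t_n,s_n]$,
$$
\log W_t^T=\log W_{t_n}^T+O(1/x_n).
$$
\end{lemma}

\begin{proof}
Let $w_i(t)$ be the terms of the sum $W_t^T$, and let $w^*(t)$ be the largest of them. We first show that for large $n$, and all $T$ and $t$ in the stated ranges,
\begin{equation}\label{small}
R(t)\le4x_n \qquad\text{and}\qquad w^*(t)\le\exp(-x_n^{1/50})\,W_{t_n}^T .
\end{equation}
The first bound follows from \eqref{shift}, \eqref{Rasym} and Lemma \ref{det}(iii).

For the second, suppose that $t=t_j+s\le T$, with $j\ge n$ and $0\le s\le r_j$. Then $\log w^*(t)=(T-t)R(t)+K(T-t)$, so by \eqref{breg},
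$$
\log\frac{w^*(t)}{w^*(t_j)}=(T-t)\big(R(t)-\Phi_s(x_j)\big)-\int_0^sB(T-t_j-q,\Phi_q(x_j))\,dq .
$$
The first term is at most $\tO(1)$ by Lemma \ref{front}. In the integral, $y=\Phi_q(x_j)$ lies in $[x_n,5x_n]$, and $T-t_j-q\le\theta_n-\ep_n\le\theta(y)-\ep_n$. So the integrand is at least $B(\theta(y)-\ep_n,y)\approx x_n\ep_n^2$. When $s=r_j$, the integral is $\gtrsim x_n^{1/15}$ and outweighs the first term. Hence $w^*(t_j)$ decreases in $j$ as long as $t_j \le T$, and for all $t\in[t_n,T]$,
$$
\log w^*(t)\le\log w^*(t_n)+\tO(1)=\log W_{t_n}^T-G_n(T-t_n)+\tO(1).
$$
This also holds for $t>T$, since then $w^*(t)\le1\le w^*(t_n)$. Lemma \ref{entropy} now gives \eqref{small}.

Next, condition on $\calF_{t_n}$ and fix $T$. Let $\varsigma$ be the first time $t\ge t_n$ at which \eqref{small} fails, or $s_n$ if that is earlier. Adding the contributions of births, deaths and mutations, we see that the predictable quadratic variation of $W^T$ grows at rate
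$$
\sum_iw_i(t)^2\,\big[X_i(t)+2b_0+\kappa(2(T-t))\big].
$$
Before time $\varsigma$ this is at most $(4x_n+2b_0+\kappa(2\theta_n))\exp(-x_n^{1/50})\,W_{t_n}^TW_t^T$. We have $\log\kappa(2\theta_n)\lesssim1$ and $E(W_t^T\mid\calF_{t_n})=W_{t_n}^T$. So Doob's $L^2$ inequality gives, when $x_n$ is large,
$$
P\left(\sup_{t_n\le t\le\varsigma}\left|\frac{W_t^T}{W_{t_n}^T}-1\right|>\frac1{x_n}\ \Bigg|\ \calF_{t_n}\right)\le\exp\big(\tO(1)-x_n^{1/50}\big)\le x_n^{-3}.
$$
Divide the range of $T$ into $\lfloor x_n^2\rfloor$ equal parts. By \eqref{BC}, for large $n$ the supremum is at most $1/x_n$ at every division point, and by \eqref{small} we have $\varsigma=s_n$ at each of them. Monotonicity in $T$ and \eqref{lip} extend the conclusion to all $T$ in the range.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thsize} and \ref{thwave}]
By \eqref{steps}, the points $s_n-\frac32\ep_n$ tend to infinity with increments $o(\ep_n)$. So for every large $t$ there is an $n$ with $|t-(s_n-\frac32\ep_n)|\le\ep_n/4$, and $n \to \infty$ with $t$. Put $q=t-t_n$. Since $\sum_ie^{\eta X_i(t)}=e^{-K(\eta)}W_t^{t+\eta}$, Lemma \ref{lln} and \eqref{Gdef} show that for $|\eta|\le\ep_n/4$,
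\begin{equation}\label{mgf}
\log\sum_ie^{\eta X_i(t)}=(q+\eta)x_n+K(q+\eta)-K(\eta)+G_n(q+\eta)+O(1/x_n).
\end{equation}

We now express the right side in terms of $L$. Define $x$ by $t-S=\tau(x)+\theta(x)$. Since $\tau$ and $\theta$ are both increasing, \eqref{shift} gives $|\tau(x)-\tau(x_n)|+|\theta(x)-\theta_n|\le2\ep_n$. In particular, $x\sim x_n$ and $|q-\theta(x)|=O(\ep_n)$. Consider the functions
$$
F_0(s)=(t-S-s)\varphi(s)+K(t-S-s), \qquad F_1(s)=\varphi(s)+\kappa(t-S-s).
$$
At $s=\tau(x)$ they equal $L(t-S)$ and $L'(t-S)$, by \eqref{Ldef} and \eqref{Lder}. For $s$ between $\tau(x)$ and $\tau(x_n)$ we have $|t-S-s-\theta(\varphi(s))|\le2\ep_n$, so
\begin{align*}
F_0'(s)&=-B(t-S-s,\varphi(s))=\tO(x\ep_n^2),\\
F_1'(s)&=\kappa'(\theta(\varphi(s)))-\kappa'(t-S-s)=\tO(x\ep_n).
\end{align*}
At $s=\tau(x_n)$ we have $\varphi(s)=x_n$ and $t-S-s=q+\tO(x^{-2/3})$. It follows that
$$
qx_n+K(q)=L(t-S)+\tO(x^{1/3}), \qquad x_n+\kappa(q)=L'(t-S)+\tO(x^{2/5}).
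$$
In addition, $\kappa'(q)\sim v(x)=L''(t-S)$ by Lemma \ref{det}(ii).

Taking $\eta=0$ in \eqref{mgf} and using Lemma \ref{entropy}, we get $\log Z(t)=L(t-S)+\tO(x^{1/3})$. Since $x\approx L(t)$, this and \eqref{Rasym} prove Theorem \ref{thsize}.

Now subtract the case $\eta=0$ from \eqref{mgf}. Expanding $K$ about $q$ and using the bound on $G_n'$, we obtain
$$
\log\left(\frac1{Z(t)}\sum_ie^{\eta X_i(t)}\right)=\eta L'(t-S)+\frac{\eta^2}2\kappa'(q)+\tO\left(|\eta|x^{2/5}+|\eta|^3x+x^{-1}\right).
$$
Let $\eta=z/\sqrt{L''(t-S)}$. This is $\tO(x^{-1/2})$, so it lies in the permitted range for large $t$. The error term tends to 0 and $\eta^2\kappa'(q)\to z^2$, which proves Theorem \ref{thwave}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbnd}]
In terms of the parameter $\theta=\theta(x)$, formulas \eqref{vdef}--\eqref{Lder} say that
$$
t=\theta+\int_0^\theta\frac{q\kappa''(q)}{\kappa'(q)}\,dq, \qquad L(t)\sim\theta^2\kappa'(\theta), \qquad L'(t)=\theta\kappa'(\theta), \qquad L''(t)=\kappa'(\theta).
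$$
In case (i), the substitution $h=b-y/\theta$ and dominated convergence give
$$
\kappa'(\theta)\sim\frac{ubg(b)e^{b\theta}}{\theta}, \qquad b\kappa'(\theta)-\kappa''(\theta)=u\int_0^bh(b-h)e^{\theta h}g(h)\,dh\sim\frac{ubg(b)e^{b\theta}}{\theta^2}.
$$
Thus $\theta\kappa''(\theta)/\kappa'(\theta)=b\theta-1+o(1)$, so $t=b\theta^2/2+o(\theta)$ and $b\theta=\sqrt{2bt}+o(1)$.

In case (ii), $\kappa'(\theta)=ube^{b\theta}$ and $t=\theta+b\theta^2/2$, so $b\theta=\sqrt{2bt}-1+o(1)$. A cell with $k$ mutations has fitness $\lambda_0+kb$.

In both cases, replacing $t$ by $t-S$ changes $\theta$ by $o(1)$. The claims follow from Theorems \ref{thsize} and \ref{thwave}.
\end{proof}

\section{Proofs for exponential tails}\label{expsec}

\begin{proof}[Proof of Theorem \ref{thexp}]
Let $D_x=T_x-\gamma\log x$. We first show that $D_x$ is bounded below. The assumption on $H$ gives a $k\ge1$ such that $\kappa(\gamma-\eta)\le C\eta^{-k}$ for $0<\eta<\gamma$. Let $p=1/(4k)$, and take $f(x)=\gamma\log x+x^{-p}$ and $\mu(x)=x+\sqrt x$ in Lemma \ref{barrier}. For large $x$, $f$ is increasing and concave, so
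$$
\mu(x)(f(x+h)-f(x))\le\mu(x)f'(x)h\le(\gamma-px^{-p}/2)h .
$$
The left side of \eqref{barcond} is then at most $Cx^{1/4}\le\sqrt x$. Hence $\liminf_xD_x>-\infty$.

Next we show that $D_x$ converges. Fix a large $x$, and let $y_0=x$ and $y_{j+1}=y_j+\sqrt{y_j}$. The cell born at time $T_x$ is successful with probability at least $1-b_0/x$. Starting from it, apply Lemma \ref{wait} repeatedly with $y=y_j$, $h=\sqrt{y_j}$ and $z=\log y_j$. Outside an event of probability $\sum_j1/y_j\le Cx^{-1/2}$, step $j$ takes time at most
$$
\frac{\gamma\sqrt{y_j}+C\log y_j}{y_j}\le\gamma\log\frac{y_{j+1}}{y_j}+\frac{C'\log y_j}{y_j}
$$
for every $j$. Summing over $j$, we find that on $\{T_x<\infty\}$,
\begin{equation}\label{noup}
P\Big(\sup_{y\ge x}D_y>D_x+x^{-1/3}\ \Big|\ \calF_{T_x}\Big)\le Cx^{-1/2}.
\end{equation}
In particular, $\limsup_xD_x<\infty$ almost surely on $\Omega_\infty$. Given a rational $A$, apply \eqref{noup} at the first integer $x\ge n$ with $D_x<A$, and let $n\to\infty$. This shows that $\liminf_xD_x<A<\limsup_xD_x$ has probability 0. (Since $T_x$ is monotone, it is enough to consider integers.) So $D_x$ converges to a finite limit $S$ on $\Omega_\infty$.

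Let $V=\gamma e^{-1-S/\gamma}$ and fix $\ep>0$. For the lower bound on $Z$, let $z_n=(1+\ep)^n$ and $t'_n=T_{z_n}+\gamma$. By \eqref{clone} and the Borel--Cantelli lemma, for large $n$,
$$
\log Z(t'_n)\ge\gamma z_n-\log z_n\sim Ve^{t'_n/\gamma}.
$$
Since $t'_{n+1}-t'_n\to\gamma\log(1+\ep)$, \eqref{mono} gives $\liminf_te^{-t/\gamma}\log Z(t)\ge V/(1+\ep)$.

For the upper bound, fix positive rationals $A$, $A'$ and $\theta<\gamma$, and let $\psi(s)=Ae^{s/\gamma}+A'$. Let $\bar Z(t)$ count the cells with $X_i(s)\le\psi(s)$ for all $s\le t$. In \eqref{m21}, bound $\xi_s$ by $\psi(s)$ on $[0,t-\theta]$ and by $\xi_t$ on $[t-\theta,t]$. This gives
$$
E\bar Z(t)\le V_0\exp\left(\int_0^{t-\theta}\psi(s)\,ds+\theta\lambda_0+t\kappa(\theta)\right)=\exp\left(\gamma Ae^{(t-\theta)/\gamma}+O(t)\right).
$$
By Markov's inequality and the Borel--Cantelli lemma, $\bar Z(t)$ satisfies a bound of the same form at all large multiples $t$ of $\ep$. If $A>e^{-S/\gamma}$, then for some $A'$ we have $R\le\psi$ at all times, and so $Z=\bar Z$. Using \eqref{mono} again,
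$$
\limsup_{t\to\infty}e^{-t/\gamma}\log Z(t)\le\gamma Ae^{(\ep-\theta)/\gamma}.
$$
Letting $A\downarrow e^{-S/\gamma}$, $\theta\uparrow\gamma$ and $\ep\downarrow0$ completes the proof.
\end{proof}

\section{Discussion}\label{discsec}

The analysis of a fixed generation suggests a division between bounded increments, which give exponential growth, and unbounded increments, which give faster growth. The whole tumor behaves differently. It grows faster than exponentially for every distribution of increments, and the main division is between populations that stay finite and those that explode. Theorem \ref{thgen} locates that division exactly. For regular tails it lies just beyond the exponential distribution.

For bounded increments, one feature of the fixed generation theory does carry over. By Corollary \ref{corbnd}, the leading term of $\log Z(t)$ depends on the distribution only through the upper endpoint $b$ and the density $g(b)$. The initial fitness, the death rate and the initial number of cells do not enter $L$ at all. To the accuracy of Theorems \ref{thsize} and \ref{thwave}, these parameters and the entire random history of the tumor act only through the shift $S$. Two such tumors of the same large size therefore have asymptotically the same distribution of fitness.

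These are large time results for a model with unlimited resources and an unlimited supply of additive drivers. They should not be read as quantitative predictions at clinical sizes. They do show that bounded increments are not enough to keep growth exponential. A model intended to have that property needs another ingredient, such as competition, diminishing returns, or a finite number of drivers.

Several questions remain. We have not shown that the exponent $1/3$ in Theorem \ref{thsize} is optimal, and we have not determined the shape of the fitness distribution for exponential increments. Our theorems also do not cover mutations that occur with a fixed probability at each division. In that version the mutation rate grows with fitness, so the term $\log y$ in \eqref{Idef} should no longer appear, and we expect faster growth for light-tailed increments.

\section*{References}
\frenchspacing
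\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

Ahmed, A., Foo, J., Gunnarsson, E.B., and Leder, K. (2026) The site frequency spectrum in an exponentially growing population with selection. arXiv:2607.16479

Athreya, K.B., and Ney, P.E. (1972) {\it Branching Processes.} Springer.

Beerenwinkel, N., et al. (2007) Genetic progression and the waiting time to cancer. {\it PLoS Comput. Biol.} 3, e225

Berestycki, J., Brunet, \'E., Harris, J.W., and Harris, S.C. (2010) The almost-sure population growth rate in branching Brownian motion with a quadratic breeding potential. {\it Statist. Probab. Lett.} 80, 1442--1446

Berestycki, J., Brunet, \'E., Harris, J.W., Harris, S.C., and Roberts, M.I. (2015) Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. {\it Stoch. Proc. Appl.} 125, 2096--2145

Biggins, J.D. (1976) The first- and last-birth problems for a multitype age-dependent branching process. {\it Adv. Appl. Probab.} 8, 446--459

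Bocharov, S., and Harris, S.C. (2014) Branching random walk in an inhomogeneous breeding potential. {\it S\'eminaire de Probabilit\'es XLVI.} arXiv:1302.4084

Desai, M.M., and Fisher, D.S. (2007) Beneficial mutation--selection balance and the effect of linkage on positive selection. {\it Genetics.} 176, 1759--1798

Durrett, R., Foo, J., Leder, K., Mayberry, J., and Michor, F. (2010) Evolutionary dynamics of tumor progression with random fitness values. {\it Theor. Pop. Biol.} 78, 54--66

Durrett, R., Foo, J., Leder, K., Mayberry, J., and Michor, F. (2011) Intratumor heterogeneity in evolutionary models of tumor progression. {\it Genetics.} 188, 461--477

Durrett, R., and Moseley, S. (2010) Evolution of resistance and progression to disease during clonal expansion of cancer. {\it Theor. Pop. Biol.} 77, 42--48

Fisher, D.S. (2013) Asexual evolution waves: fluctuations and universality. {\it J. Stat. Mech.} P01011

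Hardy, R., and Harris, S.C. (2009) A spine approach to branching diffusions with applications to $L^p$-convergence of martingales. {\it S\'eminaire de Probabilit\'es XLII,} 281--330

Harris, J.W., and Harris, S.C. (2009) Branching Brownian motion with an inhomogeneous breeding potential. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 45, 793--801

Nicholson, M.D., Cheek, D., and Antal, T. (2023) Sequential mutations in exponentially growing populations. {\it PLoS Comput. Biol.} 19, e1011289

Park, S.-C., Krug, J., and M\"orters, P. (2025) Branching with selection and mutation II: Mutant fitness of Gumbel type. arXiv:2502.14774

Park, S.-C., Krug, J., Touzo, L., and M\"orters, P. (2023) Branching with selection and mutation I: Mutant fitness of Fr\'echet type. {\it J. Stat. Phys.} 190. arXiv:2212.02631

Roberts, M.I., and Schweinsberg, J. (2021) A Gaussian particle distribution for branching Brownian motion with an inhomogeneous branching rate. {\it Electron. J. Probab.} 26. arXiv:2006.10798

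Schweinsberg, J. (2017) Rigorous results for a population model with selection I: evolution of the fitness distribution. {\it Electron. J. Probab.} 22. arXiv:1507.00393

Tak\'acs, L. (1967) {\it Combinatorial Methods in the Theory of Stochastic Processes.} Wiley.

Tsimring, L.S., Levine, H., and Kessler, D.A. (1996) RNA virus evolution via a fitness-space model. {\it Phys. Rev. Lett.} 76, 4440--4443

\end{document}
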